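# Classification of integrable multi-component Hamiltonian systems of hydrodynamic type in 2+1 dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Integrable Hamiltonian systems of hydrodynamic type in 2+1 dimensions have been classified for two components, and for three components with a constant diagonal Poisson bracket. We classify them for any number $n$ of components and any non-degenerate Dubrovin–Novikov bracket, assuming that the dispersion curve is irreducible and non-constant. Every such system comes from a monodromy-preserving deformation of a Riemann surface carrying three differentials with meromorphic cubes.

Constant brackets give four series, one of which involves the dilogarithm and is new. For non-constant brackets the dispersion curve can have any genus up to $(n+2)/3$, and no larger one. The proof rests on a general result: if a quasilinear system has an irreducible dispersion curve and is not linearly degenerate, then integrability by hydrodynamic reductions is equivalent to the existence of a dispersionless Lax pair.

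MSC: 35L40, 37K10, 14H70.

Keywords: Dubrovin–Novikov brackets, hydrodynamic reductions, dispersionless Lax pairs, cubic differentials.

## 1. Introduction

An $n$-component quasilinear system
$$u_t=A(u)u_x+B(u)u_y \tag{1}$$
is called Hamiltonian if its right-hand side equals $Ph_u$, where $h(u)$ is a function and
$$P^{ij}=g^{ij}\partial_x+b^{ij}_ku^k_x+\tilde g^{ij}\partial_y+\tilde b^{ij}_ku^k_y \tag{2}$$
is a Hamiltonian operator of Dubrovin–Novikov type [4]. We take $P$ to be non-degenerate, so that $g$ and $\tilde g$ are invertible after a generic linear change of $x,y$. They are then flat metrics, and their Levi-Civita connections determine $b$ and $\tilde b$. The metrics need not have common flat coordinates. An example for every $n$ is Mokhov's operator [12],
$$g^{ij}=\delta^{i+j,\,n+1},\qquad \tilde g^{ij}=[3(i+j)-2(n+2)]\,u^{i+j-1}\qquad (u^m=0 \text{ for } m>n). \tag{3}$$
Operators (2) have been classified for $n\le4$ and for some Jordan types of $\tilde gg^{-1}$ [7], but not in general.

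Integrability is understood in the sense of hydrodynamic reductions [5], recalled in the Appendix. Ferapontov, Odesskii and Stoilov [9] classified integrable Hamiltonians for $n=2$. Ferapontov, Moro and Sokolov [8] treated $n=3$ for constant operators with simple spectrum of $\tilde gg^{-1}$, and observed that their generic potential has an integrable multi-component extension. We know of no classification for $n\ge4$, or for a non-constant operator with $n\ge3$.

Here we treat all $n\ge2$ and all non-degenerate operators at once. We work in the complex-analytic category, near a generic point $u$. Put
$$\mathbf M=(I,-A,-B),\qquad M(p)=p\cdot\mathbf M,\qquad p=(p^t,p^x,p^y).$$
The *dispersion curve* is the plane curve $\det M(p)=0$. As in [8, 9], the polynomial $\det M(p)$ is assumed irreducible. We also assume that it depends on $u$, which discards only systems with constant characteristic speeds, such as linear ones.

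By a *Lax pair* we mean equations $(\psi_t,\psi_x,\psi_y)=\mathbf S(u,a)$ with a parameter $a$, such that $\partial_a\mathbf S$ parametrises the dispersion curve and
$$\partial_\delta\mathbf S\times\partial_a\mathbf S=l\,\mathbf M\delta \tag{4}$$
for some non-zero covector $l(u,a)$ and all vectors $\delta$. Their compatibility condition is $l(u_t-Au_x-Bu_y)=0$ for all $a$, which is (1). Our first result does not use the Hamiltonian property.

**Theorem 1.** *A system (1) with an irreducible dispersion curve has a Lax pair if and only if it is integrable and not linearly degenerate.*

Equivalences of this kind were known for $n=2$ [6] and for other special classes; see the references in [1].

To state the classification, let $\Gamma$ be a compact Riemann surface and $Q\subset\Gamma$ a finite set. Let $\mathbf S=(G,F,k)$ be multivalued holomorphic functions on $\Gamma\setminus Q$ such that
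$$(dk)^3,\qquad \lambda=dG/dk,\qquad \mu=dF/dk$$
are single-valued and meromorphic on $\Gamma$. Analytic continuation multiplies $dk$ by cube roots of unity. A function with the same multipliers is called *twisted*, and we write $\dot f=df/dk$.

Let $\mathcal L$ be the direct sum over $q\in Q$ of the spaces of twisted meromorphic germs at $q$. Their orders lie in $\frac13\mathbb Z$. Let $\mathcal G\subset\mathcal L$ consist of the global twisted functions with no poles outside $Q$. The space $\mathcal L$ carries the symmetric form
$$(f_1,f_2)=\sum_{q\in Q}\operatorname{res}_q f_1f_2\,dk .$$
A *lattice* is a subspace of $\mathcal L$ whose orders are bounded below and which contains all germs of sufficiently high order.

**Definition.** A *spectral datum* consists of $(\Gamma,Q,\mathbf S)$, a lattice $E$ and an element $V_0\in E$ satisfying three conditions.

- **(D1)** Outside $Q$, the differential $dk$ has exactly $n$ zeros $b_1,\dots,b_n$, all simple. At these points $dF\neq0$, and the values $v_i=(dG/dF)(b_i)$ are distinct. The functions $\lambda,\mu$ are holomorphic at $Q$.
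- **(D2)** $\mathcal L=\mathcal G\oplus E$.
- **(D3)** $E^\perp\subset E$, $\ \dim E/E^\perp=n$, $\ \dot EE\subset E$, $\ \mu E\subset E$, and $(\lambda-\dot V_0)E\subset E^\perp$.

Moving the critical values $R^i=k(b_i)$ gives an $n$-parameter family of surfaces $\Gamma_R$. Each carries unique functions $F_R,G_R$ with the monodromy of $F,G$ and with $F_R-F,\ G_R-G\in E$. Denoting classes in $\mathcal A=E/E^\perp$ by square brackets, we set
$$u=[F_R-F],\qquad V=[V_0+G_R-G],\qquad dh=(V,du), \tag{5}$$
$$PV=V_x-(\mu+\dot u)V_y+\dot V u_y. \tag{6}$$

**Theorem 2.** *For every spectral datum, (5) and (6) define an integrable Hamiltonian system. Its Lax pair is $(G_R,F_R,k)$, and its dispersion curve is birational to $\Gamma_R$. Conversely, every integrable Hamiltonian system with an irreducible non-constant dispersion curve has this form, up to a change of dependent variables and a linear change of $x,y$.*

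For constant operators the answer is explicit. In the following table $\omega=e^{2\pi i/3}$, the Weierstrass functions have $g_2=0$, and $\xi_0$ runs over the three fixed points of $\xi\mapsto\omega\xi$ on the elliptic curve.

| Series | Coordinate on $\Gamma=\mathbb P^1$ | Generic $f(\xi,z)$ | Exceptional $f(\xi,z)$ |
|---|---|---|---|
| I | $\wp'(\xi)$ | $\sum_{s=0}^2\omega^s\ln\sigma(\xi-\omega^sz)$ | $z^2\wp(\xi-\xi_0)$ |
| II | $\xi^3$ | $\sum_{s=0}^2\omega^s\ln(\xi-\omega^sz)$ | $z^2/\xi^2,\quad \xi^4+z\xi$ |
| III | $\xi$ | $\ln(\xi-z)$ | $\xi^2+z$ |
| IV | $e^{2\xi}$ | $\ln\sinh(\xi-z)$ | none |

**Theorem 3.** *(a) Up to a rescaling of $t$, the integrable systems with a constant operator, of any Jordan type, correspond to the following data. The curve $\Gamma$ and the function $G=\xi$ are taken from the table. The map $(1:F_\xi:k_\xi)$ is any birational map onto a plane curve of degree $n$ avoiding $(1:0:0)$. In series IV it must identify the points $\xi=\pm\infty$.*

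*(b) The systems for which $\tilde gg^{-1}$ has simple spectrum are those with Lax pairs*
$$\psi_x=c_0\psi_t+\sum_{i=1}^nc_if_i(\psi_t,z_i),\qquad \psi_y=d_0\psi_t+\sum_{i=1}^nd_if_i(\psi_t,z_i). \tag{7}$$
*Here $z_i$ are the unknowns, all $f_i$ come from one row, and each exceptional function is used at most once. The constant vectors $(c_i,d_i)$, $i\geq1$, are pairwise independent, and in series IV their sum is zero. The constants $c_0,d_0$ are subject only to the curve avoiding $(1:0:0)$.*

If no exceptional function is used, the system and the Legendre transform $H$ of $h$ are
$$(H_{z_i})_t=d_iz_{i,x}-c_iz_{i,y},\qquad H=\sum_{i<j}(d_ic_j-c_id_j)\,\Phi(z_i,z_j)+\frac12\sum_i(d_ic_0-c_id_0)z_i^2. \tag{8}$$
In series I and II, $\Phi(v,w)=\sum_s\omega^sZ(v-\omega^sw)$, with $Z''(z)=\zeta(z)$ and $1/z$ respectively. In series III and IV, $\Phi(v,w)=Z(v-w)$, with $Z''(z)=1/z$ and $\coth z$ respectively. The first three potentials go back to [8]. The fourth does not occur there.

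**Theorem 4.** *The genus $\mathfrak g$ of $\Gamma$ satisfies $3\mathfrak g\le n+2$. For every $n\ge3$, each such genus occurs with a non-constant operator. If $n\not\equiv1 \pmod 3$, each occurs with Mokhov's operator (3).*

The construction belongs to the theory of Whitham hierarchies of Krichever [11], extended to multivalued differentials by Odesskii and Sokolov [14, 16]. Critical values as coordinates and residue metrics are used as in [3], and (D2) is a transversality condition of the kind used in [17]. The product $f_1\dot f_2$ is due to Gelfand and Dorfman [10], and was applied to multidimensional brackets by Strachan [18]. Relations of the form (12) and (15) below appear in [15], where a Lax pair is assumed to be given. What is new is the derivation of the Lax pair from the reductions, and the identification of the Hamiltonian systems with cubic spectral data.

Theorem 1 is proved in Sect. 2, Theorem 2 in Sects. 3 and 4, and Theorems 3 and 4 in Sects. 5 and 6. We do not discuss real forms, and for non-constant operators we do not enumerate all lattices allowed by (D3).

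## 2. Dispersionless Lax pairs

### 2.1 The integrability condition

Let $\Gamma_u$ be the normalisation of the dispersion curve, and $\mathcal X$ the total space of this family. The letters $a,b,c$ denote points of $\Gamma_u$ and also their local coordinates. A prime means $\partial/\partial a$, and angle brackets mean a linear span.

A *frame* consists of a vector $p_a\in\mathbb C^3$ representing the point $a$, together with left and right null vectors $l_a,r_a$ of $M(p_a)$. The vectors $r$ at the $n$ points of a generic line form a basis, and so do the covectors $l$. Since $l_a\mathbf Mr_b$ is orthogonal to $p_a$ and $p_b$, we can write
$$l_a\mathbf Mr_b=K(a,b)\,p_b\times p_a. \tag{9}$$
At a smooth point, $\tau_a=l_a\mathbf Mr_a$ is a non-zero multiple of the gradient of $\det M$. Hence $K$ has a simple pole at $a=b$.

The covector $\nu_a(\delta)=l_a(\partial_\delta M)(p_a)r_a$ measures the normal variation of the dispersion curve. The system is *linearly degenerate* if $\nu_a(r_a)\equiv0$.

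When $p_a,p'_a,p_b$ are independent, $r_b$ has a unique lift $D_b=r_b+\theta(a,b)\partial_a$ to $\mathcal X$ such that
$$D_bp_a=\alpha\,p_a+\gamma\,p_b \tag{10}$$
for some $\alpha(a,b),\gamma(a,b)$. Applying $D_b$ to $M(p_a)r_a=0$ and multiplying by $l_a$ gives
$$\nu_a(r_b)=-\gamma\;\tau_a\cdot p_b. \tag{11}$$

**Lemma 1.** *Integrability implies that there is a function $\beta$, independent of $a$, such that for all $f(u,a)$*
$$[D_b,D_c]f=\beta(c,b)D_bf-\beta(b,c)D_cf. \tag{12}$$
*In the commutator, $D_b$ also moves $c$ and $D_c$ also moves $b$. Conversely, (12) implies integrability if $\theta$ has a pole at $a=b$.*

This is the Gibbons–Tsarev compatibility condition. It is derived in the Appendix.

**Lemma 2.** *Condition (12) implies*
$$\gamma(a,b)=\kappa_1(a)K'(a,b)+\kappa_0(a)K(a,b). \tag{13}$$

**Proof.** For $f=u$, condition (12) for the pair $b,a$ reads
$$\theta(a,b)r'_a-\theta(b,a)r'_b+\partial_{r_b}r_a-\partial_{r_a}r_b\in\langle r_a,r_b\rangle .$$
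The tangent line at a generic point $a$ meets the curve transversally at $n-2$ further points $e_j$. The vectors $r_a,r'_a,r_{e_j}$ form a Jordan basis for the pencil $M(p)$ on this line.

Let $b\to e_j$. Then $\theta(b,a)$ stays finite by transversality, so $\theta(a,b)$ stays finite by the displayed relation. By (10) so does $\gamma(a,b)$, and (11) gives $\nu_a(r_{e_j})=0$.

By (9), the covectors $l_aM(p'_a)$ and $l'_aM(p'_a)$ take on $r_b$ the values $K\det(p_a,p'_a,p_b)$ and $K'\det(p_a,p'_a,p_b)$. They are therefore independent and annihilate all $r_{e_j}$. Thus $\nu_a$ is a linear combination of them, and (11) gives (13). ∎

### 2.2 Proof of Theorem 1

Since $\tau_a\cdot p_b$ has a double zero at $b=a$, an integrable system is linearly degenerate exactly when $\kappa_1\equiv0$. Suppose that the system is integrable and $\kappa_1\neq0$.

**Step 1: normalisation.** Replace $(p,l,r)$ by $(\varpi p,\ \varpi^2\kappa_1l,\ sr)$. This multiplies $\gamma$ by $\varpi(a)s(b)/\varpi(b)$, and $K$ by $\kappa_1(a)$ times the same factor. Choose $\varpi$ with $(\varpi\kappa_1)'=\varpi\kappa_0$, and choose $s$ so that the residue of $K$ is 1. The factor $s$ does not depend on $\varpi$. In the new frame,
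$$\gamma=K',\qquad K=\frac1{a-b}+\text{holomorphic}. \tag{14}$$

**Step 2: two 1-forms.** By (9), $Kp_b=\eta(a,b)p_a+\Lambda_a(r_b)$ for a scalar function $\eta$ and a linear map $\Lambda_a$. Differentiating in $a$ and comparing with (10), we get
$$\partial_{r_b}p_a-\Lambda'_a(r_b)=(\alpha+\eta')p_a+(\eta-\theta)p'_a .$$
So $\theta-\eta$ and $\alpha+\eta'$ are linear in $r_b$, and hence so is $\alpha+\theta'$. It follows that $\mathcal X$ carries a $\mathbb C^3$-valued 1-form $\Sigma$ and a scalar 1-form $\chi$ with
$$\Sigma(\partial_a)=p_a,\quad \Sigma(D_b)=Kp_b,\qquad \chi(\partial_a)=0,\quad \chi(D_b)=\alpha+\theta'.$$
Like $\eta$, the function $\theta$ has a pole at $b=a$. Therefore the vectors $D_b$ span $T\mathcal X$ as $b$ varies.

**Step 3: $\chi$ is closed.** Pull $\mathcal X$ back to a two-phase reduction with $\partial_iu=w_ir_{b_i}$. By (12), the fields $Y_i=w_iD_{b_i}=\partial_i+\theta_i\partial_a$ commute. We have
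$$Y_ip_a=\alpha_ip_a+\phi_i'\,p_{b_i},\qquad \phi_i=w_iK(a,b_i),$$
and both $Y_1p_{b_2}$ and $Y_2p_{b_1}$ lie in $\langle p_{b_1},p_{b_2}\rangle$.

The coefficient of $p_a$ in $[Y_1,Y_2]p_a=0$ gives $Y_1\alpha_2=Y_2\alpha_1$. The $a$-derivative of $Y_1\theta_2=Y_2\theta_1$ gives $Y_1\theta_2'=Y_2\theta_1'$. Thus $d\chi(Y_1,Y_2)=0$ for generic $b_1,b_2$, and so $d\chi=0$.

Write $\chi=-d\ln C(u)$. The change $p\to Cp$, $l\to C^2l$ preserves (14) and makes $\chi=0$.

**Step 4: $\Sigma$ is closed.** First,
$$d\Sigma(\partial_a,Y_i)=\phi_i'p_{b_i}-Y_ip_a-\theta_i'p_a=-\chi(Y_i)p_a=0,$$
so $d\Sigma$ is a 2-form in the variables $u$ alone. Second,
$$d\Sigma(Y_1,Y_2)=Y_1(\phi_2p_{b_2})-Y_2(\phi_1p_{b_1})\in\langle p_{b_1},p_{b_2}\rangle. \tag{16}$$
Let $\ell$ be a generic linear form on $\mathbb C^3$. By (16), $\ell(d\Sigma)$ vanishes on the basis of vectors $r$ at the points of the line $\ell=0$. Hence $d\Sigma=0$.

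A primitive $\mathbf S$ of $\Sigma$ satisfies
$$\mathbf S'=p_a,\qquad D_b\mathbf S=K(a,b)\,p_b. \tag{15}$$
By (9), this gives (4) for $\delta=r_b$, and therefore for all $\delta$.

**Step 5: the converse.** Assume (4) and take $p=\mathbf S'$. Then $lM(p)=0$. By (9), each $r_b$ has a unique lift which sends $\mathbf S$ to $Kp_b$. Differentiation in $a$ shows that this lift is $D_b$ and that $\gamma=K'$. So (15) holds, $\theta$ has a pole at $a=b$, and the system is not linearly degenerate.

Fix generic $u,b,c$, and let $Y$ be the meromorphic vector field $f\mapsto[D_b,D_c]f$ along $\Gamma_u$. Its projection to the base does not depend on $a$. Write it as $\sum y_er_e$, where $e$ runs over the $n$ points of the line through $b$ and $c$.

The field $Y-\sum y_eD_e$ is vertical, and by (15) it sends $\mathbf S$ into $\langle p_b,p_c\rangle$. As $\mathbf S'$ is generically outside this plane, $Y=\sum y_eD_e$. For $e\ne b,c$, the field $Y$ is regular at $a=e$ by transversality, while $D_e$ alone has a pole there. Hence $y_e=0$. This is (12), and Lemma 1 gives integrability. ∎

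## 3. Hamiltonian systems associated with spectral data

Here we prove the first half of Theorem 2.

### 3.1 The operator

Multiplication by $\mu$, or by $\dot f$ with $f\in E$, preserves $E$ and is self-adjoint. It therefore preserves $E^\perp$. For $f_1,f_2\in E$ and $w\in E^\perp$, integration by parts gives
$$(f_1\dot w,f_2)=-(w,\ f_1\dot f_2+f_2\dot f_1)=0 .$$
So (6) is well defined on $\mathcal A$, which we identify with its dual.

The canonical bracket $\{f_1,f_2\}=f_{1,y}\dot f_2-f_{2,y}\dot f_1$ makes the $\mathcal A$-valued functions of $x,y$ a Lie algebra, with invariant form $\iint(f_1,f_2)\,dx\,dy$. In these terms,
$$PV=\{u,V\}+V_x+\{F,V\}.$$
The first term is the Lie–Poisson operator. The rest is a skew-symmetric derivation, and hence a 2-cocycle. Thus $P$ is a Hamiltonian operator of the form (2). Its first metric is the non-degenerate form $(\ ,\ )$, and $\tilde gg^{-1}=-(\mu+\dot u)$. The last condition in (D3) has not been used.

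### 3.2 The Hamiltonian

A small disc around $b_i$ is a double cover of a disc in the $k$-plane. The surface $\Gamma_R$ is obtained by replacing it with the double cover branched at $R^i$, leaving the rest of $\Gamma$ unchanged.

Condition (D2) says that the additive Cousin problem for twisted functions with germs in $E$ is uniquely solvable. It amounts to the non-vanishing of a finite determinant, so it persists for nearby $R$. Solving this problem with data $F$ and $G$ on the gluing annuli gives $F_R$ and $G_R$.

We differentiate in $R^i$ at fixed $k$. The monodromy is constant, so $\varphi_i=\partial_iF_R$ is twisted. Its germs lie in $E$. In a coordinate $z$ with $k=R^i+z^2/2$ we have $\partial_iz=-1/z$, so outside $Q$ the function $\varphi_i$ has exactly one pole, which is simple and lies at $b_i$. In $\partial_iG_R-v_i\varphi_i$ this pole cancels, and (D2) gives
$$\partial_iF_R=\varphi_i,\qquad \partial_iG_R=v_i\varphi_i. \tag{17}$$

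By the residue theorem, $(\varphi_i,\varphi_j)=0$ for $i\neq j$ and $(\varphi_i,\varphi_i)\ne0$. Consequently $u$ is a system of coordinates, and the form $(V,du)$ is closed. This defines $h$, with $h_u=V$. The system $u_t=PV$ has matrices
$$A=\partial V/\partial u,\qquad B=\dot V-(\mu+\dot u)A .$$

Let $\mathcal W=\langle\varphi_1,\dots,\varphi_n\rangle$. By (D2), it consists of all twisted functions with germs in $E$ and at most simple poles at the $b_i$. Each $\delta\in\mathcal A$ has a unique representative $\hat l(\delta)\in\mathcal W$, and (17) becomes
$$\partial_\delta F_R=\hat l(\delta),\qquad \partial_\delta G_R=\hat l(A\delta).$$

By (D3), the functions $\lambda_R=\dot G_R$ and $\mu_R=\dot F_R$ preserve $E$, and act on $\mathcal A$ as $\dot V$ and $\mu+\dot u$. The function $(\lambda_R-v_i\mu_R)\varphi_i$ has only simple poles outside $Q$, so it lies in $\mathcal W$. Therefore
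$$\lambda_R\,\partial_\delta F_R-\mu_R\,\partial_\delta G_R=\hat l(B\delta).$$
The last three identities are (4) with $a=k$ and $l=\hat l$.

In particular, $(\lambda_R:\mu_R:1)$ lies on the dispersion curve. By (D1), this map is birational onto a curve of degree $n$, which must be the whole dispersion curve. The latter is thus irreducible, and Theorem 1 gives integrability. ∎

## 4. Classification of integrable Hamiltonians

We now prove the second half of Theorem 2. Let (1) be an integrable Hamiltonian system with an irreducible non-constant dispersion curve.

### 4.1 An identity for Hamiltonian systems

We use Mokhov's conditions [12] in the form given in [7, Sect. 3]. In flat coordinates of $g$, the coefficients $\tilde b^{ij}_k$ are constant. For covectors put $(X\circ Y)_k=\tilde b^{ij}_kX_iY_j$ and $X*Y=X\circ Y+Y\circ X$, and let $g_p=p^xg+p^y\tilde g$. Then $\partial_\delta\tilde g(X,Y)=(X*Y)(\delta)$, and
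$$\begin{gathered}g_p(X,Y\circ Z)=g_p(Y,X\circ Z),\qquad (X\circ Y)\circ Z=(X\circ Z)\circ Y,\\ g(X\circ Y,Z)+g(X*Z,Y)=0,\qquad X*(Y\circ Z)=Y*(X\circ Z).\end{gathered} \tag{18}$$
The last identity is the $u$-derivative of the first.

**Lemma 3.** *One can take $r_a=g_{p_a}l_a$. With this choice, the function $N(a,b)=\nu_a(r_b)$ satisfies $\partial_aN=2\partial_bN$ at $b=a$.*

**Proof.** Rescaling $p$ and $l$ multiplies $N$ by a factor of the form $s(a)^2s(b)$, which preserves the assertion. So let $p=(\lambda,\mu,1)$.

Put $\Pi X=\lambda X-X\circ h_u$ and $\rho=\Pi l$, and let $\mathsf h$ be the Hessian of $h$. For any covector $X$ we have $XM(p)=\Pi X-\mathsf hg_pX$. Thus $lM=0$ means $\mathsf hr=\rho$, where $r=g_pl$. As $\Pi$ is self-adjoint for $g_p$, this implies $Mr=0$. Differentiating $M$ in $u$ gives
$$-\nu(\delta)=d^3h(r,r,\delta)+(l*\rho)(\delta)+(l\circ\mathsf h\delta)(r).$$

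The terms with $d^3h$ cancel in $\partial_aN-2\partial_bN$, which on the diagonal equals
$$(l\circ\rho+2\rho\circ l)(r')+(l\circ\rho'-\rho'\circ l-2\,l'\circ\rho-\rho\circ l')(r).$$
Substitute $r'=\mu'gl+g_pl'$ and $\rho'=\lambda'l+\Pi l'$. The terms with $\lambda'$ cancel. The coefficient of $\mu'$ is $g(l\circ\rho,l)+2g(l\circ l,\rho)$, which is zero by (18). Also by (18),
$$g_p(l',l\circ\rho)=g_p(l,l'\circ\rho),\qquad g_p(l',\rho\circ l)=g_p(l,(\Pi l')\circ l).$$
The remaining terms therefore add up to $g_p(l,\ l*\Pi l'-l'*\Pi l)$. This vanishes by the last identity in (18). ∎

### 4.2 The cubic differential

Suppose that $\kappa_1\equiv0$. Then $N=-\kappa_0K\,\tau_a\cdot p_b$ vanishes on the diagonal, and by Lemma 3 it does so to second order. This forces $\kappa_0=0$ and $\nu=0$, so the dispersion curve is constant, contrary to assumption. Hence Theorem 1 applies, and we pass to the frame in which (14) and (15) hold.

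In this frame $\tau=p\times p'$. With $\Delta=\det(p,p',p'')$, formula (11) gives
$$\nu_a(r_b)=\tfrac12\Delta(a)+\tfrac16\Delta'(a)(b-a)+O\big((b-a)^2\big).$$
This function satisfies the identity of Lemma 3. If we write $g_pl=\varkappa r$, then so does $\varkappa(a)\varkappa(b)\nu_a(r_b)$. Comparing the two gives $\varkappa'=0$:
$$g_pl=\varkappa(u)\,r. \tag{19}$$

Now carry out Step 1 of Sect. 2.2 starting from a frame with $r=g_pl$ that is meromorphic on $\mathcal X$, using a meromorphic function as the coordinate $a$. Then $s$ and $\kappa_1$ are meromorphic, and (19) reads $\varpi^3=\varkappa s/\kappa_1$.

Writing $\mathbf S=(G,F,k)$, we conclude that **$(dk)^3$ is meromorphic on $\Gamma_u$**. The form $\Sigma$ is twisted and meromorphic on $\mathcal X$, so the monodromy of $\mathbf S$ does not depend on $u$.

The kernel $K$ is $\varpi(a)/\varpi(b)$ times a meromorphic function. Only finitely many pairs $a\ne b$ have the same image in the plane. Hence the singularities of $K$ lie on the diagonal and on finitely many fibres $a=q$, $b=q$.

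Let $Q\subset\Gamma_u$ be a finite set containing these points $q$, the zeros and singularities of the frame and of $da$, and the singularities of $\Sigma$. Near a generic $u$, it consists of disjoint sections of $\mathcal X$. A generic linear change of $x,y$ ensures (D1).

### 4.3 The lattice

For $f\in\mathcal L$ put
$$(\pi f)(a)=\sum_{q\in Q}\operatorname{res}_{b=q}K(a,b)f(b)\,db,\qquad E=\ker\pi .$$
The map $\pi$ takes values in $\mathcal G$, and by the residue theorem it is the identity on $\mathcal G$. This proves (D2).

For $c\notin Q$, the residues of $K(a,b)K(b,c)\,db$ at $b=a$ and $b=c$ cancel, so $K(\cdot,c)\in E$. Conversely, every $f\in E$ satisfies
$$f(a)=-\frac1{2\pi i}\oint K(a,b)f(b)\,db$$
inside small circles around $Q$. Thus $E$ is a lattice, spanned by the germs $K(\cdot,c)$ modulo germs of arbitrarily high order. By the definition of $\pi$, the lattice $E^\perp$ is spanned in the same sense by the germs $K(a,\cdot)/p^y$.

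Put $\hat l=l/p^y$. Two components of (9) read
$$p^y_bK(a,b)=\frac{\hat l_a(r_b)}{\mu_b-\mu_a}=\frac{\hat l_a(Ar_b)}{\lambda_b-\lambda_a}. \tag{20}$$
Letting $b\to b_i$ gives $\hat l(r_{b_i})=p^x_{b_i}K(\cdot,b_i)$. Hence $\hat l(\delta)\in E$ for all $\delta$, and (20) shows that $\mu E\subset E$ and $\lambda E\subset E$. For a generic constant $\mu_*$, the function $\mu-\mu_*$ is a unit at $Q$ and acts invertibly on $E$.

By (19) and (20),
$$\frac{K(a,b)}{p^y_b}=\frac{(\mu_bg+\tilde g)(\hat l_a,\hat l_b)}{\varkappa\,(\mu_b-\mu_a)}.$$
As a germ in $b$ the right-hand side lies in $E$, so $E^\perp\subset E$. Multiplying by $\mu_b-\mu_a$ and varying $a$, we also find
$$\mu\,\hat l(gX)+\hat l(\tilde gX)\in E^\perp\quad\text{for every covector }X. \tag{21}$$
The classes $[\hat l(\delta)]$ therefore form a $\mu$-invariant subspace of $\mathcal A$. By (20) it contains all $[K(\cdot,b)]$, so it equals $\mathcal A$.

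Finally, the residue theorem gives $(\hat l(r_{b_i}),\hat l(\delta))=-p^x_{b_i}l_{b_i}(\delta)$. Together with (19), this means
$$(\hat l(\delta_1),\hat l(\delta_2))=-\varkappa\,g^{-1}(\delta_1,\delta_2). \tag{22}$$
Thus $\delta\mapsto[\hat l(\delta)]$ is an isomorphism, and $\dim\mathcal A=n$.

### 4.4 Dependence on $u$

Since $d\Sigma=0$, the coefficient of $p_{b_2}$ in (16) gives $Y_1\phi_2\in\langle\phi_1,\phi_2\rangle$. In other words, $D_bK(\cdot,c)\in E$. So $D_b$ maps sections of the family $E$ into $E$.

Let $\nabla_\delta$ denote differentiation at fixed $k$. By (15),
$$D_b=\nabla_{r_b}+p^y_bK(\cdot,b)\frac d{dk}.$$
Taking $b=b_1,\dots,b_n$ shows that $\nabla$ preserves $E$. Taking $b$ arbitrary then gives $\dot EE\subset E$.

Let $e_q$ be the order of $dk$ at $q$, and $m_q$ the lowest order at $q$ of an element of $E$.

**Lemma 4.** *Let $E$ be a lattice with $E^\perp\subset E$ and $\dot EE\subset E$. At each $q$, one of the following holds:*

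*(i) $e_q=m_q=0$, and the holomorphic germs at $q$ form a direct summand of $E$;*

*(ii) $e_q+1\le m_q\le-e_q/2$, and in particular $e_q\le-2/3$.*

**Proof.** Germs supported at $q$ of order at least $-m_q-e_q$ are orthogonal to $E$, so they belong to $E$. Hence $2m_q+e_q\le0$. If $f\in E$ has order $m_q\ne0$, then $f\dot f$ has order $2m_q-1-e_q$, which must be at least $m_q$. This gives (ii). If $m_q=0$, then $e_q$ is a non-positive integer, and we obtain (i) or (ii). ∎

We remove the points of type (i) from $Q$, which preserves everything proved so far. At a remaining point, let $\varepsilon$ be a local parameter vanishing at $q$. The germ $\partial_\delta k$ is twisted, and its $\varepsilon$-derivative has order at least $e_q$. So it has order at least $e_q+1$, since a constant term can occur only for an integer $e_q\le-1$.

Thus $\nabla_\delta=\partial_\delta-(\partial_\delta k/k_\varepsilon)\partial_\varepsilon$ is holomorphic near $Q$ and tangent to $Q$. The flat connection $\nabla$ identifies the surfaces $\Gamma_u$ outside small discs around the $b_i$, preserving $Q$, $k$ and $E$.

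Fix a base point $u_0$. Then $\Gamma_u$ is the surface $\Gamma_R$ built from $\Gamma_{u_0}$, with $R^i=k(b_i)$. By (4),
$$\nabla_\delta F=\hat l(\delta)\in E,\qquad \nabla_\delta G=\hat l(A\delta)\in E.$$
Hence $F$ and $G$ on $\Gamma_u$ are the functions $F_R,G_R$ of Sect. 3.2, whose construction used only (D1) and (D2). Comparison with (17) shows that the $R^i$ are coordinates, with $\partial/\partial R^i$ parallel to $r_{b_i}$.

### 4.5 Identification of the Hamiltonian structure

Put $\bar u=[F_R-F|_{u_0}]$ and $\bar V=[G_R-G|_{u_0}]$. By (22), $\bar u$ are flat coordinates for the metric $-\varkappa g^{-1}$, and in them $A=\partial\bar V/\partial\bar u$. The matrix $A$ is also a Jacobian matrix in flat coordinates of $g$. So it satisfies the Codazzi equation for both metrics.

In the coordinates $R^i$ both metrics are diagonal, and the Codazzi equation gives [19]
$$\partial_j\ln\sqrt{g_{ii}}=\frac{\partial_jv_i}{v_j-v_i},\qquad i\neq j.$$
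Therefore $\varkappa$ is constant. Multiplying $\mathbf S$ by a constant $C$ multiplies $\varkappa$ by $C^3$, so we may set $\varkappa=-1$.

We can now take $u=\bar u$ as flat coordinates of $g$. Then $h_u=[V_0]+\bar V$ for some $V_0\in E$, which is (5). By (21), $\tilde gg^{-1}=-\mu_R$. The given operator and the operator (6) have the same two metrics, so they coincide.

It follows that $B=\dot V-\mu_RA$ on $\mathcal A$. On the other hand, $lM(p)=0$ gives $B=\lambda_R-\mu_RA$. At $u_0$ this yields $(\lambda-\dot V_0)E\subset E^\perp$, the last condition of (D3). Theorem 2 is proved. ∎

## 5. Hamiltonian systems with constant operators

### 5.1 Proof of Theorem 3(a)

The operator (6) is constant exactly when $\dot EE\subset E^\perp$. In that case (D3) gives $\lambda E\subset E^\perp$. The dimension of $E/\lambda E$ is the number of zeros of $\lambda$ in $Q$, while $\lambda$ has at most $n$ poles. Hence $E^\perp=\lambda E$, and $dG=\lambda\,dk$ has no zeros outside $Q$.

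So $E$ is its own orthogonal complement for the form $\sum\operatorname{res}f_1f_2\,dG$, and it is closed under the product $f_1\,df_2/dG$. By Lemma 4 with $G$ in place of $k$, the differential $dG$ has no zeros, and its poles have order at least $2/3$.

If $dG$ had no poles, $\Gamma$ would be elliptic and $dG$ single-valued. Then $1\in\mathcal G\cap E$, contrary to (D2). Therefore $\Gamma$ is rational, and the orders of the poles add up to 2. The possibilities are
$$(\tfrac23,\tfrac23,\tfrac23),\qquad(\tfrac23,\tfrac43),\qquad(2),\qquad(1,1).$$
After an affine change of $\xi=G$, these are series I–IV.

It remains to find $E$. For the rest of this subsection, $e_q$ is the order of $dG$ and orthogonality refers to $dG$. We define two lattices, both consisting of holomorphic germs at the points where $dG$ is regular.

- The lattice $E_+$ has order at least $e_q+1$ at the poles of $dG$.
- In series I–III, the lattice $E_0$ has order at least $-e_q/2$ at these poles. In series IV, it consists of holomorphic germs with $f(+\infty)+f(-\infty)=0$.

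By Lemma 4, $E_+^\perp\subset E\subset E_+$. In the four series, the space $\mathcal G_+=\mathcal G\cap E_+$ equals $0$, $\langle\xi\rangle$, $\langle1,\xi\rangle$ and $\langle1\rangle$ respectively. Both $E$ and $E_0$ are maximal isotropic complements to $\mathcal G_+$ in $E_+/E_+^\perp$, so they differ by an element of $\Lambda^2\mathcal G_+$.

This gives $E=E_0$ except possibly in series III. There $E$ contains $\xi^{-3}$ and $f=\xi^{-1}+C\xi$, where $C$ is the coordinate on $\Lambda^2\mathcal G_+$. Since $ff_\xi=C^2\xi-\xi^{-3}$ lies in $E$, condition (D2) forces $C=0$. So $E=E_0$ in all cases. In series IV, the inclusions $\lambda E\subset E$ and $\mu E\subset E$ say that $\xi=\pm\infty$ have the same image.

Conversely, take a map as in the statement. A generic linear change of $x,y$ gives (D1), with $Q$ the set of poles of $dk$. The lattice $E_0$ is self-orthogonal, complementary to $\mathcal G$, and closed under $f_1\,df_2/d\xi$. Hence (D2) and (D3) hold with $V_0=0$, and the operator is constant. ∎

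### 5.2 Proof of Theorem 3(b)

The eigenvalues of $\tilde gg^{-1}$ are the values of $-\mu$ at the zeros of $\lambda$, counted with multiplicity. The spectrum is therefore simple exactly when the pair $(F_\xi,k_\xi)$ has $n$ simple poles $q_i$ on $\Gamma$ with pairwise independent residues. In series IV these cannot be $\xi=\pm\infty$, since those two points have the same image.

For each $f$ in the table, $f_\xi$ is a rational function on $\Gamma$ with a single simple pole. For a generic $f$ the pole is at $\xi=z$. The exceptional functions account for the poles of $d\xi$ in series I–III, one each. Partial fractions now give (7) at the base point.

Let the $z_i$ vary. By inspection, $\partial_zf_i$ is twisted, so the monodromy does not change. Its germs lie in $E_0$, except at $q_i$, where its order is lower by exactly one. At fixed $k$,
$$\frac{\partial F}{\partial z_i}=(c_i-\mu d_i)\,\partial_zf_i\in E_0,\qquad \frac{\partial G}{\partial z_i}=-d_i\lambda\,\partial_zf_i\in E_0 .$$
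This differentiation is holomorphic near $Q$ and tangent to $Q$, so it preserves $E_0$. The class of $\partial G/\partial z_i$ in $E_0/\lambda E_0$ is non-zero and supported at $q_i$, so the $z_i$ are coordinates. By uniqueness, (7) is the family of Sect. 3.2. ∎

To obtain (8), suppose that all $f_i$ are generic. Evaluation at the $q_i$ identifies $\mathcal A$ with $\mathbb C^n$, with the form $\operatorname{diag}(d_i)$. Up to constants, $V_i=z_i$ and $d_iu_i=(d_iF-c_ik)(q_i)$. Then $dH=(u,dV)$ becomes
$$H_{z_i}=\sum_{j\ne i}(d_ic_j-c_id_j)f(z_i,z_j)+(d_ic_0-c_id_0)z_i,$$
which integrates to (8) modulo linear terms.

**Remark.** For $n=3$, the left characteristic cone of series IV is the irreducible cubic parametrised by $\coth(\xi-z_i)$. All three-component systems of [8] have a reducible cone, so series IV is not among them. In [8] one metric is Euclidean, which for real $c_i,d_i$ is incompatible with $\sum c_i=\sum d_i=0$.

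## 6. Hamiltonian systems with non-constant operators

This section proves Theorem 4.

### 6.1 The bound on the genus

Remove the points of type (i) from $Q$. By Lemma 4, $E$ is contained in the lattice of germs of order at least $e_q+1$. Since $\sum e_q=2\mathfrak g-2-n$, this lattice defines a line bundle of degree $n+2-2\mathfrak g-|Q|$. By (D2) its first cohomology vanishes, so its degree is at least $\mathfrak g-1$. Thus
$$3\mathfrak g+|Q|\le n+3 .$$
As $Q$ is non-empty, $3\mathfrak g\le n+2$.

In particular, for each $n$ there are finitely many possibilities for $\mathfrak g$ and the $e_q$, and $E$ lies between two fixed lattices. So the spectral data depend on finitely many parameters. This extends the finite-dimensionality observed in [9] to all $n$.

### 6.2 Integrable Hamiltonians of every admissible genus

Let $n\ge3$ and $m=n+2-3\mathfrak g\ge0$, and put $s=(n-1)/3$. Take any $\Gamma$ of genus $\mathfrak g$ and any $Q=\{q_0,\dots,q_m\}$. Choose a divisor $\mathcal D$ of degree $\mathfrak g-1$ with
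$$3\mathcal D\sim(n-1)q_0-q_1-\dots-q_m,\qquad h^0(\mathcal D)=0 .$$
Such a divisor exists. The solutions of the first condition differ by points of order dividing 3, and no translate of the theta divisor contains all these points, because theta functions with characteristics in $\frac13\mathbb Z$ have no common zero [13, Ch. II.1].

Let $w$ be a function with divisor $3\mathcal D-(n-1)q_0+q_1+\dots+q_m$, and twist by the multipliers of $w^{1/3}$. Let $E$ consist of the germs of order at least $-s$ at $q_0$ and at least $1/3$ at the other $q_j$. This lattice defines the line bundle $\mathcal O(\mathcal D)$, so (D2) holds.

Consider twisted differentials of order at least $-s-1$ at $q_0$ and at least $-2/3$ at the other $q_j$. They are the sections of $K_\Gamma+\mathcal D+q_0+\dots+q_m$, where $K_\Gamma$ is the canonical class. This bundle has degree $n$.

Unless $(n,\mathfrak g)=(4,2)$, we have $n\ge2\mathfrak g+1$, and the bundle is very ample. In the exceptional case it maps $\Gamma$ birationally onto a quartic, because equality with $2K_\Gamma$ would make $\mathcal D\sim K_\Gamma-q_0$ effective. In all cases, some three-dimensional space of sections maps $\Gamma$ birationally onto a plane curve of degree $n$.

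In this space choose $dG\ne0$ with no residue at $q_0$, and complete it to a basis by generic $dF,dk$. Then (D1) holds. The lattice $E$ is stable under multiplication by holomorphic germs, and $\dot E$ consists of such germs. The lattice $E^\perp$ differs from $E$ only at $q_0$, where it starts at order $2s+1$. Hence $\dim E/E^\perp=3s+1=n$. Finally, the local primitives of $dG$ give $V_0\in E$ with $\dot V_0=\lambda$. So (D3) holds. The operator is non-constant, since $\dot EE$ contains a germ of order $-s$.

Suppose now that $n\not\equiv1\pmod3$, so that no logarithms occur at $q_0$. After subtracting constants, we can choose the local parameter so that
$$k=\varepsilon^{-s},\qquad F_R=k\sum_{j\ge0}u_j\varepsilon^j,\qquad G_R=k\sum_{j\ge0}V_j\varepsilon^j .$$
Then $u_0,\dots,u_{n-1}$ are flat coordinates, and
$$(k\varepsilon^i,k\varepsilon^j)=-s\,\delta_{i+j,\,n-1},\qquad \mu_R=\sum_j\Big(1-\frac{3j}{n-1}\Big)u_j\varepsilon^j,\qquad dh=-s\sum_{j=0}^{n-1}V_{n-1-j}\,du_j .$$
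In the coordinates $u^{n-j}=-u_j/(n-1)$, the affinor $-\mu_R$ has entries $(\tilde gg^{-1})^i_{i+j}=(n-1-3j)u^{n-j}$. This is the affinor of (3). So the operator is a constant multiple of Mokhov's, and the multiple can be absorbed into $h$. ∎

**Example.** For $\mathfrak g=0$ take $q_0=\infty$. Then
$$d\mathbf S=\frac{\mathbf p(z)\,dz}{\prod_{j=1}^{n+2}(z-q_j)^{2/3}},$$
where $\mathbf p$ is a triple of polynomials of degree at most $n$. By (D2), $\mathbf p$ is determined by the $n+1$ periods $\int_{q_1}^{q_j}d\mathbf S$, which are kept fixed at generic constant values. The fields are the points $q_j$ modulo affine transformations of $z$. For $n\not\equiv1\pmod 3$, expansion at infinity gives integrable Hamiltonians for (3) in terms of hypergeometric integrals. They are the $n$-component counterparts of the hypergeometric potential in [9, Theorem 4].

## 7. Appendix. Hydrodynamic reductions and the proof of Lemma 1

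An $N$-phase reduction is a map $u(R^1,\dots,R^N)$ which sends solutions of a pair of commuting systems
$$R^i_t=\lambda^i(R)R^i_y,\qquad R^i_x=\mu^i(R)R^i_y$$
to solutions of (1). Substitution shows that $(\lambda^i:\mu^i:1)$ is a point $b_i$ of the dispersion curve, and that $\partial_iu$ is parallel to $r_{b_i}$. The commutativity conditions [19],
$$\frac{\partial_i\lambda^j}{\lambda^i-\lambda^j}=\frac{\partial_i\mu^j}{\mu^i-\mu^j},\qquad i\ne j,$$
say that $\partial_ip_{b_j}\in\langle p_{b_i},p_{b_j}\rangle$. So reductions are the solutions of
$$\partial_iu=w_ir_{b_i},\qquad \partial_ib_j=w_i\,\theta(b_j,b_i),\qquad i\ne j. \tag{23}$$

The system (1) is *integrable* [5] if, for every $N$, equations (23) can be solved with generic $u(0)$ and with generic functions $b_i,w_i$ prescribed on the $i$-th coordinate axis. Modulo reparametrisations of the $R^i$, this leaves $N$ functions of one variable.

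**Proof of Lemma 1.** Take a three-phase reduction with $(b_1,b_2,b_3)=(b,c,a)$. For any $f(u,a)$, the equality $\partial_1\partial_2f=\partial_2\partial_1f$ reads
$$w_1w_2[D_b,D_c]f=(\partial_2w_1)D_bf-(\partial_1w_2)D_cf .$$
The choice $f=u$ shows that the resulting coefficients depend only on $u,b,c$. This is (12).

Conversely, assume (12), and add to (23) the equations $\partial_iw_j=\beta(b_i,b_j)w_iw_j$ for $i\ne j$. Let an auxiliary point $a$ evolve by $\partial_ia=w_i\theta(a,b_i)$. By (12), the total derivatives $\partial_i,\partial_j$ commute on $u$, on $a$, and on $b_k$ for $k\ne i,j$. For distinct $i,j,k$ and any $f(u,a)$, it follows that
$$0=\sum_{\rm cyc}\partial_k[\partial_i,\partial_j]f=\sum_{\rm cyc}[\partial_i,\partial_j]\partial_kf=\sum_{\rm cyc}\big([\partial_i,\partial_j]w_k\big)D_{b_k}f .$$
The three coefficients do not depend on $a$, and the three vector fields have poles at different points. Hence $[\partial_i,\partial_j]w_k=0$.

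All compatibility conditions of the extended system thus hold identically. By Darboux's existence theorem for such systems [2, Book III, Ch. I], it has a solution with any prescribed $u(0)$ and any prescribed $b_i,w_i$ on the $i$-th axis. ∎

## References

1. D.M.J. Calderbank, Hydrodynamic integrability via geometry, arXiv:2109.02727.
2. G. Darboux, *Leçons sur les systèmes orthogonaux et les coordonnées curvilignes*, Gauthier-Villars, 1910.
3. B.A. Dubrovin, Geometry of 2D topological field theories, Lecture Notes in Math. 1620 (1996), 120–348.
4. B.A. Dubrovin and S.P. Novikov, On Poisson brackets of hydrodynamic type, Soviet Math. Dokl. 30 (1984), 651–654.
5. E.V. Ferapontov and K.R. Khusnutdinova, On integrability of (2+1)-dimensional quasilinear systems, arXiv:nlin/0305044.
6. E.V. Ferapontov and K.R. Khusnutdinova, The characterization of two-component (2+1)-dimensional integrable systems of hydrodynamic type, arXiv:nlin/0310021.
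7. E.V. Ferapontov, P. Lorenzoni and A. Savoldi, Hamiltonian operators of Dubrovin–Novikov type in 2D, Lett. Math. Phys. 105 (2015), 341–377; arXiv:1312.0475.
8. E.V. Ferapontov, A. Moro and V.V. Sokolov, Hamiltonian systems of hydrodynamic type in 2+1 dimensions, arXiv:0710.2012.
9. E.V. Ferapontov, A.V. Odesskii and N.M. Stoilov, Classification of integrable two-component Hamiltonian systems of hydrodynamic type in 2+1 dimensions, arXiv:1007.3782.
10. I.M. Gelfand and I.Ya. Dorfman, Hamiltonian operators and algebraic structures related to them, Funct. Anal. Appl. 13 (1979), 248–262.
11. I.M. Krichever, The τ-function of the universal Whitham hierarchy, matrix models and topological field theories, arXiv:hep-th/9205110.
12. O.I. Mokhov, Dubrovin–Novikov type Poisson brackets (DN-brackets), Funct. Anal. Appl. 22 (1988), 336–338.
13. D. Mumford, *Tata Lectures on Theta I*, Birkhäuser, 1983.
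14. A. Odesskii, A simple construction of integrable Whitham type hierarchies, arXiv:1306.6366.
15. A. Odesskii, Integrable structures of dispersionless systems and differential geometry, arXiv:1609.08969.
16. A. Odesskii and V. Sokolov, Integrable pseudopotentials related to generalized hypergeometric functions, arXiv:0803.0086.
17. G. Segal and G. Wilson, Loop groups and equations of KdV type, Publ. Math. IHÉS 61 (1985), 5–65.
18. I.A.B. Strachan, A construction of multidimensional Dubrovin–Novikov brackets, arXiv:1806.10382.
19. S.P. Tsarev, The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method, Math. USSR Izv. 37 (1991), 397–419.
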